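\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}

\begin{document}

\begin{center}
{\large\textbf{Acylindrical hyperbolicity for groups quasi-isometric to\\ Artin groups of dimension 2, and for their automorphism groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $G$ be a finitely generated group quasi-isometric to an irreducible $2$-dimensional Artin group of rank at least $3$. We prove that $G$ is acylindrically hyperbolic. If the Artin group has hyperbolic type, or if $G$ is commensurable with it, then so is $\Aut(G)$. The proofs show that quasi-isometries act on a cone-off of the modified Deligne complex. In hyperbolic type they do so with constants that do not depend on the quasi-isometry.
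\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer $m_{st}\geq2$. The Artin group $A=A_\Gamma$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{st}$ letters. Its rank is $|S|$. It is \emph{irreducible} unless $\Gamma$ is a non-trivial join along edges labelled $2$. It has \emph{dimension $2$} if $\Gamma$ has an edge and the labels $p,q,r$ of each triangle satisfy $1/p+1/q+1/r\leq1$. Such a group has \emph{hyperbolic type} if its Coxeter group is hyperbolic. Equivalently, all these inequalities are strict and no $4$-cycle has all its labels equal to $2$.

A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a hyperbolic space \cite{Osi}. Vaskou proved that irreducible $2$-dimensional Artin groups of rank at least $3$ have this property \cite{Vas}. It is also known for irreducible Euclidean Artin groups \cite{Cal}, and for many locally reducible groups \cite{Mas} and groups with a visual splitting \cite{CMM,KO}. All these results concern the Artin group itself. We study the following stronger properties.

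\begin{question}\label{q}
Let $G$ be a finitely generated group quasi-isometric to an acylindrically hyperbolic Artin group.
\\(1) Is $G$ acylindrically hyperbolic?
\\(2) Is $\Aut(G)$ acylindrically hyperbolic?
\end{question}

Part (1) is a case of \cite[Problem 9.1]{DGO}, and is not formal even for finite extensions \cite{MO}. Goldsborough, Hagen, Petyt and Sisto \cite{GHPS} answered it for well-behaved hierarchically hyperbolic groups. Their result covers right-angled Artin groups and, by \cite{HMS}, extra-large ones. Quasi-isometric rigidity is known for certain large-type groups, by work of Huang and Osajda \cite{HO}.

For $G=A$, part (2) is a case of a question of Genevois \cite{Gen}. The answer is positive for right-angled Artin groups \cite{Gen2}, for infinitely-ended groups \cite{GH}, and for Artin groups with a non-central separating vertex \cite{JMS}.

\begin{thmA}
Every finitely generated group quasi-isometric to an irreducible $2$-dimensional Artin group of rank at least $3$ is acylindrically hyperbolic.
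\end{thmA}

\begin{thmB}
Let $G$ be a finitely generated group quasi-isometric to an irreducible $2$-dimensional Artin group $A$ of rank at least $3$. Then $\Aut(G)$ is acylindrically hyperbolic in each of the following cases:
\\(1) $A$ has hyperbolic type;
\\(2) $G$ and $A$ have isomorphic subgroups of finite index.
\end{thmB}

Case (1) assumes no algebraic relation between $G$ and $A$. In both cases $\Inn(G)$ is an infinite normal subgroup of $\Aut(G)$, so it is non-elementary in every non-elementary acylindrical action of $\Aut(G)$ \cite[Lemma 7.1]{Osi}. Together with \cite[Corollary 6]{SV}, this gives:

\begin{corC}
Let $G$ be as in Theorem B. Every group that contains $G$ as a normal subgroup with finite centraliser is acylindrically hyperbolic, and $G$ has property $R_\infty$.
\end{corC}

This does not settle Question \ref{q}. We prove nothing in dimension at least $3$. In dimension $2$, part (2) remains unanswered here when $A$ is not of hyperbolic type and $G$ is not commensurable with $A$.

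Both theorems come from the next statement. Its second part is what lets us pass from $G$, which acts by uniform quasi-isometries, to $\Aut(G)$, which need not.

\begin{propD}
Let $A_\Gamma$ be as in Theorem A, with $\Gamma$ connected. There is an unbounded hyperbolic graph $X$ with an $A$-action, containing $A$ as an orbit of vertices which is coarsely dense, such that:
\\(1) every $L$-quasi-isometry of $A$ is a quasi-isometry for the metric $d_X$, with constants depending only on $\Gamma$ and $L$;
\\(2) if $A$ has hyperbolic type, it is at finite $d_X$-distance from a quasi-isometry whose constants depend only on $\Gamma$.
\end{propD}

Several ideas come from earlier work. The graph $X$ is a variant of the coned-off Deligne complex of Martin and Przytycki \cite{MP2}, and our study of flats builds on \cite{MP1}. The route from Proposition D.(1) to Theorem A is that of \cite{GHPS}. Supports of top-dimensional cycles were used to study quasiflats in \cite{BKS}. Quasiflats of $2$-dimensional Artin groups are described in \cite{HO}, and Section 6 recovers the part of that description which we need by a different argument. Vaskou's theorem is used once, to show that $X$ is unbounded.

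Section 2 collects criteria for acylindrical hyperbolicity and facts on dihedral groups. Section 3 estimates word length using the Deligne complex. Section 4 constructs $X$. Section 5 proves Theorems A and B.(2), and Section 6 proves Theorem B.(1).

\section{Preliminaries}

\subsection{Actions on hyperbolic spaces}

\begin{defi}
An isometric action has \textbf{property (F)} if for every $\varepsilon$ there is $R$ such that, whenever $d(x,y)\geq R$, only finitely many group elements move both $x$ and $y$ by at most $\varepsilon$.
\end{defi}

Acylindrical actions have (F). A loxodromic element $g$ is \emph{WPD} if, for every $\varepsilon$ and $x$, there is $n$ such that only finitely many elements move both $x$ and $g^nx$ by at most $\varepsilon$. Under (F), all loxodromic elements are WPD. Recall that a cobounded action on an unbounded hyperbolic space has a loxodromic element \cite[Section 3]{CCMT}.

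\begin{thm}[{\cite[Theorem 1.2]{Osi}, \cite[Proposition 6]{BF}}]\label{wpd}
If a group that is not virtually cyclic acts on a hyperbolic space with a loxodromic WPD element, then it is acylindrically hyperbolic, and it contains infinitely many pairwise independent loxodromic elements.
\end{thm}

The next two lemmas are standard.

\begin{lemma}\label{straight}
Let $H$ be a group and $o$ a map from $H$ to a connected graph, with coarsely dense image. Suppose that for some $\lambda$ and all $g,h,h'\in H$,
\begin{equation}\label{lip}
d(o(gh),o(gh'))\leq\lambda\, d(o(h),o(h'))+\lambda .
\end{equation}
Then $o$ is a quasi-isometry from the Cayley graph of $H$ for some, possibly infinite, generating set.
\end{lemma}

\begin{proof}
Let the image be $\rho$-dense. Let $Y$ consist of the elements $g$ with $d(o(1),o(g))\leq\lambda(2\rho+2)$ and their inverses. If $d(o(h),o(h'))\leq2\rho+1$ then $h^{-1}h'\in Y$. Conversely, if $h^{-1}h'\in Y$ then \eqref{lip} bounds $d(o(h),o(h'))$.
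\end{proof}

\begin{lemma}\label{centre}
Let a torsion-free group act on a hyperbolic space with (F). To each $a\neq1$ with bounded orbits one can assign a point $c(a)$ whose $\langle a\rangle$-orbit has uniformly bounded diameter. Any point whose $\langle a\rangle$-orbit has diameter at most $\varepsilon$ is within a distance of $c(a)$ bounded in terms of $\varepsilon$. If two such elements $a,b$ commute, then $c(a)$ and $c(b)$ are uniformly close.
\end{lemma}

\begin{proof}
A group with bounded orbits has an orbit of diameter bounded in terms of the hyperbolicity constant. Apply this to $\langle a\rangle$ and to $\langle a,b\rangle$, and use (F) and the fact that $\langle a\rangle$ and $\langle b\rangle$ are infinite.
\end{proof}

The following criterion is in the spirit of \cite{Gen,GH}. We write $\iota_g$ for conjugation by $g$.

\begin{prop}\label{aut}
Let $G$ be finitely generated and not virtually cyclic, and let $\Aut(G)$ act on an unbounded hyperbolic graph. Suppose that the action of $G$ through $g\mapsto\iota_g$ is cobounded and has (F). Then $\Aut(G)$ is acylindrically hyperbolic.
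\end{prop}

\begin{proof}
Given $a\in G$, products of high powers of independent loxodromics provide a loxodromic $h$ with $ah^{+\infty}\neq h^{-\infty}$. Then $ah^n$ is loxodromic for large $n$. So $G$ is generated by finitely many loxodromics. After inserting further ones, we have generators $g_1,\dots,g_k$ such that $g_i$ and $g_{i+1}$ are independent, with indices modulo $k$.

Fix a vertex $x$ and put
\[g=g_1^n\cdots g_k^n,\qquad h_i=g_1^n\cdots g_{i-1}^n,\qquad p_{i,l}=h_ig_i^lx\quad(0\leq l\leq n).\]
For large $n$, the points $g^jp_{i,l}$ form a quasi-geodesic whose constants do not depend on $n$. In particular $g$ is loxodromic. We claim that $\iota_g$ is WPD in $\Aut(G)$ if $n$ is large.

Otherwise there is $\varepsilon$ such that, for every $M$, infinitely many automorphisms move both $g^{-M}x$ and $g^Mx$ by at most $\varepsilon$. Take $M$ large. Up to an error depending only on the hyperbolicity constant, each of them shifts the middle of the geodesic $[g^{-M}x,g^Mx]$ by an integer in a bounded range. Infinitely many have the same shift. Dividing by one of these gives infinitely many $\psi\in\Aut(G)$ that move every $p_{i,l}$ by at most a constant $\varepsilon_1$ independent of $n$.

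Let $a_i=h_ig_ih_i^{-1}$. The commutator $\psi\iota_{a_i}\psi^{-1}\iota_{a_i}^{-1}$ is conjugation by $\psi(a_i)a_i^{-1}$, and moves $p_{i,1}$ and $p_{i,n}$ by at most $2\varepsilon_1$. If $n$ is large, (F) leaves finitely many possibilities for each $\psi(a_i)$. The $a_i$ generate $G$, so this is a contradiction. Finally, (F) forces the centre of $G$ to be finite, so Theorem \ref{wpd} applies.
\end{proof}

\subsection{Galleries and dihedral Artin groups}

From now on $A$ has dimension $2$ and $\Gamma$ is connected with at least three vertices, unless stated otherwise. A constant is \emph{universal} if it depends only on $\Gamma$. The letter $C$ denotes a universal constant that may increase from line to line, and $C(L)$ may also depend on $L$.

Let $d_A$ be the word metric and $\mathcal Y$ the Cayley complex of the standard presentation. The complex $\mathcal Y$ is contractible, so $A$ is torsion-free \cite{CD}. The dihedral subgroups $A_{st}$ are isometrically embedded \cite{CP}. A \emph{block} is a coset $gA_{st}$, where $\{s,t\}$ is an edge, or the subcomplex that it spans. A \emph{line} is the path through a coset $g\langle s\rangle$, and its \emph{label} is $gsg^{-1}$.

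\begin{defi}
A \textbf{gallery} $\omega$ with $N$ steps is a sequence $g_0,\dots,g_N$ with $g_i=g_{i-1}s_i^{k_i}$, where $s_i\in S$ and $k_i\in\Z$. The $i$-th step has exponent $k_i$ and label $r_i=g_{i-1}s_ig_{i-1}^{-1}$. The \textbf{flux} of $\omega$ is the formal sum $F(\omega)=\sum k_i[r_i]$. Its $\ell^1$-norm is $\|F(\omega)\|$.
\end{defi}

Fix an edge $\{s,t\}$. Put $m=m_{st}$, and let $\Delta=sts\cdots$ have $m$ letters. The two positive boundary paths of a $2$-cell run from its \emph{source} $g$ to $g\Delta$. The group $A_{st}$ is virtually $\Z\times F$ with $F$ non-trivial and free. We use three more facts.

\smallskip\noindent\textbf{(D1)} $\{g\in A_{st}: g^{-1}sg\in\{s,t\}\}=\langle s\rangle\langle\Delta\rangle$; see \cite[Lemma 7]{Cri}.

\smallskip\noindent\textbf{(D2)} A trivial cyclic word with exactly $2m$ syllables is $s^kt^ls^{-k}t^{-l}$ if $m=2$. If $m\geq3$, then up to cyclic permutation and exchanging $s$ and $t$ it is $s^kus'^{-k}u^{-1}$, where $u=tst\cdots$ has $m-1$ letters and $s'=u^{-1}su\in\{s,t\}$. Conversely these words are trivial \cite{Cri,MP1}.

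\smallskip\noindent\textbf{(D3)} Let $m\geq3$. Call the bi-infinite positive paths labelled $\cdots stst\cdots$ \emph{seams}. Each edge lies on one seam and each vertex $g$ on two. The cells with sources in $g\langle\Delta\rangle$ form a \emph{column} between these two seams. Seams and columns are the vertices and edges of an $m$-regular tree $\Theta$; see \cite[Section 4.2]{Vas}. A line meets the columns along a geodesic of $\Theta$, its \emph{axis}. Lines with the same label have the same axis, by (D1). Axes with different labels share at most one edge.

\begin{lemma}\label{dihedral}
A closed gallery with $N$ steps in a block has $\|F\|\leq2mN$. If $m\geq3$ and a gallery with $N$ steps in a block joins $g$ to $g\Delta^j$, then $|j|\leq2N$.
\end{lemma}

\begin{proof}
If $m=2$, closed galleries have flux $0$. Let $m\geq3$. Dividing by right multiplication by $\Delta$ preserves labels, and turns the Cayley graph into a tree of $m$-cycles indexed by the seams. A gallery from $g$ to $g\Delta^j$ becomes a $1$-cycle $\sum n_cc$, with $\sum n_c=j$ and $\|F\|\leq m\sum|n_c|$.

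At the common vertex of two cycles $c,c'$, a line enters along one cycle and leaves along the other. So only the endpoints of steps contribute to $n_c-n_{c'}$, and the sum of $|n_c-n_{c'}|$ over the edges of $\Theta$ is at most $2N$. A set of $k$ vertices of $\Theta$ has at least $(m-2)k$ outgoing edges. Applying this to the level sets of $|n_c|$ gives $\sum|n_c|\leq2N$.
\end{proof}

\section{The modified Deligne complex}

The modified Deligne complex $D$ has a vertex of type $0$ for each $g\in A$, a vertex of type $1$ for each line, and a vertex of type $2$ for each block. It has a triangle for each chain $g\in g\langle s\rangle\subset gA_{st}$. This triangle is Euclidean, with angle $\pi/2$ at $g\langle s\rangle$, angle $\pi/2m_{st}$ at $gA_{st}$, and first side of length $1$. With this metric $d_D$, the complex is CAT(0) \cite{CD}. The link of a type $0$ vertex is $\Gamma$, with edge lengths $\pi-\pi/m_{st}$.

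The triangles containing $g$ form the \emph{chamber} $g$. The edges joining vertices of types $1$ and $2$ are \emph{walls}. An \emph{open chamber} is a chamber without its walls. For $r=gsg^{-1}$, the fixed set $T_r$ of $r$ is a \emph{standard tree} \cite{MP2}. It is convex, and consists of the walls that start at lines labelled $r$. Each step of a gallery defines a path in $D$ through a type $1$ vertex. In particular $d_D\leq2d_A$.

\subsection{Diagrams}

A loop made of $n$ geodesic segments bounds a reduced disc diagram $M\to D$, after subdividing $D$. We give $M$ the induced piecewise Euclidean metric. The link of an interior vertex maps to an immersed cycle. Hence $M$ is CAT(0), and the angle $\theta(p)$ at an interior vertex is either $2\pi$ or exceeds $2\pi$ by a universal amount. In the second case $p$ is \emph{singular}. The $n$ sides are geodesic in $M$.

If the boundary passes $j(p)$ times through $p$, the Gauss--Bonnet formula reads $\sum_p(\theta(p)+j(p)\pi-2\pi)=-2\pi$. Separating the corners from the other vertices gives
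\begin{equation}\label{GB}
\sum_{p\text{ not a corner}}\bigl(\theta(p)+j(p)\pi-2\pi\bigr)+\sum_{p\text{ a corner}}\theta(p)\leq n\pi ,
\end{equation}
and all terms are non-negative. In particular, $M$ has at most $Cn$ singular points.

Say that a gallery \emph{follows} a geodesic $\alpha$ if the tree of each of its labels meets $\alpha$.

\begin{lemma}\label{track}
Let $\alpha$ be a side of a loop made of $n$ geodesic segments, whose other sides avoid the type $2$ vertices of $\alpha$.
\\(1) The sum, over these vertices, of the distance in the link between the two directions of $\alpha$ is at most $C(|\alpha|+n)$.
\\(2) Let $x,y\in\alpha$ lie in chambers $g,h$ and not be vertices of type $2$. Some gallery from $g$ to $h$ with at most $C(|\alpha|+n)$ steps follows $[x,y]$.
\end{lemma}

\begin{proof}
Since $D$ has finitely many shapes, $\alpha$ meets at most $C(|\alpha|+1)$ open cells \cite[Chapter I.7]{BH}. The boundary of a diagram passes once through each type $2$ vertex $p$ of $\alpha$, and $\theta(p)$ is at least the distance in question. So (1) follows from \eqref{GB}.

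For (2), choose a chamber containing each open cell met by $[x,y]$, other than the type $2$ vertices. Two chambers that share a type $1$ vertex differ by one step, whose tree contains all the walls at that vertex. At a type $2$ vertex, join the two chambers along a geodesic of the link.
\end{proof}

\subsection{Flux and word length}

\begin{prop}\label{flux}
Every gallery $\omega$ with $N$ steps from $g$ to $h$ satisfies
\[d_A(g,h)\leq\|F(\omega)\|+CN\qquad\text{and}\qquad\|F(\omega)\|\leq C\bigl(d_A(g,h)+N\bigr).\]
\end{prop}

\begin{proof}
Suppose first that $\omega$ is closed. Take a reduced diagram $M$ for the corresponding edge loop, which has length $2N$ and contains no wall. Turning anticlockwise about the type $2$ endpoint of a wall $e$ of $M$, we cross $e$ from a chamber $a$ to a chamber $as^k$. Put $\phi(e)=k[asa^{-1}]$. Around each type $1$ vertex the exponents sum to zero, once the steps of $\omega$ through that vertex are included. Hence $F(\omega)=\pm\sum_e\phi(e)$.

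Call a vertex regular if it is interior with angle $2\pi$. By \eqref{GB}, at most $CN$ walls have an irregular endpoint. We split the sum into three parts.
\\$\bullet$ The walls at an irregular type $2$ vertex contribute the flux of a closed gallery in a block. By Lemma \ref{dihedral}, their total contribution has norm at most $CN$.
\\$\bullet$ At a regular type $2$ vertex, the walls with $|k|\geq2$ cancel in opposite pairs, by (D2).
\\$\bullet$ The remaining walls have $|k|=1$. The two walls at a regular type $1$ vertex have opposite contributions. So all but $CN$ of the remaining walls cancel in pairs.
\\Thus $\|F(\omega)\|\leq CN$ for closed galleries.

Closing up an arbitrary gallery by a geodesic word now gives the second inequality. For the first, let $\omega_0$ be a gallery from $g$ to $h$ with the fewest steps. Its labels are distinct. Indeed, if steps $i<j$ had the same label $r$, then multiplying $g_i,\dots,g_{j-1}$ on the left by $r^{-k_i}$ would remove step $i$. Therefore $d_A(g,h)\leq\|F(\omega_0)\|\leq\|F(\omega)\|+CN$.
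\end{proof}

\begin{lemma}\label{between}
Let $x,y$ lie in chambers $g,h$ and not be vertices of type $2$. If $[x,y]$ meets the open chamber $k$, then $d_A(g,k)\leq C(d_A(g,h)+1)$.
\end{lemma}

\begin{proof}
Close up $[x,y]$ by the segments from its ends to $g$ and $h$, and by a geodesic word. Cut $[x,y]$ at a point of the open chamber $k$. Lemma \ref{track} gives galleries $\omega_1$ from $g$ to $k$ and $\omega_2$ from $k$ to $h$ that follow the two halves, with at most $C(d_A(g,h)+1)$ steps. By convexity, no standard tree meets both halves. So $\|F(\omega_1)\|\leq\|F(\omega_1\omega_2)\|$, and Proposition \ref{flux} concludes.
\end{proof}

\section{Flats and the cone-off}

\subsection{Flat regions}

Consider a flat region of a diagram, or a subcomplex of $D$ isometric to the plane. The walls cut it into \emph{tiles}. A tile surrounds a type $0$ vertex and corresponds to a cycle of length $2\pi$ in $\Gamma$. So it is a square, or a triangle of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Adjacent tiles have the same angles along their common side, so they are mirror images. We therefore see part of a Euclidean Coxeter tiling.

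Crossing a line of this tiling multiplies the chamber by a power $s^k$. By (D2), the exponent $k$ is constant along the line, and changes sign with the direction of crossing. We call $|k|$ the \emph{weight} of the line. Its \emph{positive side} is the one reached with $k>0$.

A line $\ell$ \emph{leads} at a vertex if all other lines through that vertex have weight $1$, and some direction along $\ell$ points to all their positive sides. By (D2), some line leads at each vertex with $m\geq3$, and a line of weight at least $2$ leads at all such vertices on it. A line stays in the same standard tree when it passes a vertex where it leads, or where $m=2$. In particular, each line of a square tiling lies in one standard tree.

\begin{defi}
An \textbf{admissible flat} is a subcomplex of $D$ isometric to the plane and tiled by triangles, with a direction $y_0$ along one of its lines, such that every line not parallel to $y_0$ has weight $1$ and $y_0$ points to its positive side.

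The graph $X$ has the points of $D$ as vertices. Two points are adjacent if their distance in $D$ is at most $1$, or if they lie in a common standard tree or a common admissible flat.
\end{defi}

In an admissible flat, each line parallel to $y_0$ lies in a standard tree.

Fix a universal constant $R$, much larger than all tiles. A segment of a diagram is \emph{deep} if it is at distance at least $R$ from the boundary and from the singular points. Its $R$-neighbourhood is then Euclidean. The strip between two consecutive parallel lines is \emph{calm} if both lines have weight $1$ and their positive sides face the same way. Otherwise it is \emph{critical}.

We describe the lines of a triangular tiling as $\{\eta=i\}$, where $\eta$ runs through a root system of rank $2$ and $i\in\Z$. A vertex is \emph{special} if all roots are integral on it. Every line contains special vertices at bounded intervals. Let $\epsilon(\eta,i)$ be the sign of the exponent when $\{\eta=i\}$ is crossed with $\eta$ increasing. At a special vertex $x$, push the direction of a leading line slightly towards the positive side of that line. This gives a vector $y(x)$ such that
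\[\epsilon(\eta,\eta(x))=\operatorname{sign}\eta(y(x))\quad\text{for all roots }\eta .\]
A line of weight at least $2$ through $x$ bounds the Weyl chamber of $y(x)$.

\begin{lemma}\label{critical}
In a triangular tiling, a deep segment $\sigma$ of a line bounding a critical strip has diameter at most $C$ in $X$.
\end{lemma}

\begin{proof}
Let the two lines be $\ell=\{\mu=0\}$ and $\ell'=\{\mu=1\}$. If either has weight at least $2$, it stays in one standard tree. So assume that both have weight $1$, and that $e=\epsilon(\mu,0)=-\epsilon(\mu,1)$.

Let $\nu,\nu'$ be the two roots that form a simple system with $\mu$. Then $(\mu,\nu)$ are integer coordinates on the special vertices, and $\mu+\nu$ is a root. If $\epsilon(\nu,j)=-e$ and $\epsilon(\nu,j+1)=e$, the vertices $(0,j+1)$ and $(1,j)$ force opposite signs on the line $\{\mu+\nu=j+1\}$. So $\epsilon(\nu,\cdot)$ changes sign at most once along $\sigma$, and the same holds for $\nu'$. It is enough to treat a long subsegment near which both signs are constant.

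These two signs are opposite, because $\nu+\nu'$ is a negative multiple of $\mu$ and $\mu(y(x))$ takes both signs. Hence there is a direction $y_0$ along $\ell$ such that $y(x)$ always lies in one of the two Weyl chambers adjacent to $y_0$. Every line crossing the subsegment contains a nearby special vertex, so $y_0$ points to its positive side.

Suppose that such a line has weight at least $2$. It bounds one of the two chambers, so it is a $\nu$-line or a $\nu'$-line. It then contains special vertices of both $\ell$ and $\ell'$, so it must bound both chambers. This is impossible. Thus $\ell$ leads at every vertex of the subsegment, which lies in one standard tree.
\end{proof}

\begin{lemma}\label{good}
Let $\sigma$ be a deep segment in a triangular tiling. If the critical strips that meet its $R/2$-neighbourhood are all parallel, then the image of $\sigma$ lies in an admissible flat.
\end{lemma}

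\begin{proof}
Near $\sigma$, every family of parallel lines but one has weight $1$ and constant sign. The vectors that point to the positive sides of these families form one Weyl chamber, or the union of two adjacent ones. In the second case, let $y_0$ lie along their common wall. In the first case, the remaining family leads at no special vertex. So it also has weight $1$, with the sign given by the chamber, and we let $y_0$ lie along a wall of that chamber. In both cases the lines near $\sigma$ that are not parallel to $y_0$ have weight $1$, and $y_0$ points to their positive sides.

Extend this rule to the whole plane. Keep the exponents of the lines parallel to $y_0$ near $\sigma$, and give the other parallel lines weight $1$. By (D2) the product of the crossings around each vertex is trivial. So we obtain a map from the plane to $D$ extending $\sigma$. Its links are immersed cycles of length $2\pi$. It is therefore a local isometry, hence an isometric embedding.
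\end{proof}

\subsection{Hyperbolicity of the cone-off}

\begin{prop}\label{hyp}
The graph $X$ is hyperbolic. Every geodesic of $D$ is at Hausdorff distance at most $C$ in $X$ from any geodesic of $X$ with the same endpoints.
\end{prop}

\begin{proof}
We use Bowditch's criterion \cite[Proposition 3.1]{Bow}. It gives both conclusions provided that geodesics of $D$ between adjacent vertices are uniformly bounded in $X$, and that geodesic triangles of $D$ are uniformly thin in $X$. The first condition holds by convexity.

Let $M$ be a diagram for a triangle with sides $\alpha_1,\alpha_2,\alpha_3$. The function $h=d_M(\cdot,\alpha_1)$ is convex. Since $M$ has at most $C$ singular points, iterating the following claim proves thinness.

\smallskip\noindent\textbf{Claim.} Every $p\in M$ is within distance $C$ in $X$ of $\alpha_2\cup\alpha_3$, or of a singular point $z$ with $h(z)>h(p)$.

\smallskip Let $B$ be the union of $\alpha_2$, $\alpha_3$ and the singular points. Move from $p$ along a geodesic on which $h$ increases at unit speed. Such a geodesic extends until it meets $\alpha_2\cup\alpha_3$. Stop after distance $5R$. We are done unless we reach a point at distance more than $2R$ from $B$. In that case we are in a tiled region.

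If the tiling is triangular, move to a nearby special vertex and follow a leading line, in a direction in which $h$ does not decrease. This line keeps leading, and so stays in one standard tree, until it reaches a transverse critical strip. If that happens, turn onto the boundary line of the strip, again so that $h$ does not decrease. If the tiling is square, follow any nearby line in this way.

Stop on coming within distance $R$ of $B$. On these segments $h\geq h(p)+4R$, so they are deep. By Lemma \ref{critical}, our path has diameter at most $C$ in $X$. This proves the claim.
\end{proof}

\begin{lemma}\label{narrow}
There is a universal $C_0$ with the following property. Let $\alpha=[x,x']$ and $\beta=[y,y']$ be geodesics of $D$, with $d_D(x,y)\leq r$, $d_D(x',y')\leq r$ and $r\geq1$. If $d_X(\alpha,\beta)>C_0$, then $|\alpha|\leq Cr$.
\end{lemma}

\begin{proof}
Let $M$ be a diagram for the quadrilateral. Taking $C_0$ large, we may assume that $d_M(\alpha,\beta)$ is much larger than $R$. Suppose that $|\alpha|/r$ is very large. The function $t\mapsto d_M(\alpha(t),\beta)$ is convex and at most $r$, so it has small slope on the middle half of $\alpha$. There, the shortest segment $\tau_t$ from $\alpha(t)$ to $\beta$ makes angles at least $\pi/2-\varepsilon$ with both sides, where $\varepsilon$ is as small as we wish.

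There are at most $C$ singular points. So we can find $t<t'$, with $(t'-t)/r$ very large, such that the disc $B$ bounded by $\alpha,\beta,\tau_t,\tau_{t'}$ contains none. By Gauss--Bonnet, the two long sides of $B$ bend by at most $4\varepsilon$ in total. Hence $B$ develops onto the planar region between two graphs of small slope, at vertical distance at most $2r$ from each other.

Call a line of the tiling steep if its angle with the horizontal is at least $\pi/12$. All families but at most one are steep. A steep line near the centre of $B$ runs from $\alpha$ to $\beta$, and is deep except for two bounded end pieces. Let $\sigma$ be the deep part of such a line.

If the tiling is square, $\sigma$ lies in a standard tree. If it is triangular and a steep critical strip comes within $R/2$ of $\sigma$, apply Lemma \ref{critical} to that strip. Otherwise apply Lemma \ref{good} to $\sigma$. In each case $d_X(\alpha,\beta)\leq C$, a contradiction when $C_0$ is large.
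\end{proof}

\section{On the geometry of the action}

\noindent\textbf{Strategy:} We first show that crossing a fixed long segment of $X$, at distance $\rho$ from it in $A$, takes a path of length comparable to $\rho$. A large circle in a quasiflat is too short to cross many such segments. It follows that quasiflats are bounded in $X$. The sets that were coned off are covered by quasiflats, so quasi-isometries act on $X$.

\subsection{Linear separation}

\begin{prop}\label{sep}
Let $x,x',y,y'\in A$. Suppose that the geodesics $\alpha=[x,x']$ and $\beta=[y,y']$ of $D$ satisfy $d_X(\alpha,\beta)>C_0$. Then
\[d_A(x,x')\leq C\bigl(d_A(x,y)+d_A(x',y')\bigr).\]
\end{prop}

\begin{proof}
Put $r=d_A(x,y)+d_A(x',y')$. By Lemma \ref{narrow}, both geodesics have length at most $Cr$. Join their ends by geodesic words. Lemma \ref{track} gives galleries $\omega_\alpha,\omega_\beta$ that follow them, with at most $Cr$ steps. With the two words they form a closed gallery, so $\|F(\omega_\alpha)-F(\omega_\beta)\|\leq Cr$ by Proposition \ref{flux}. No standard tree meets both $\alpha$ and $\beta$. Hence $\|F(\omega_\alpha)\|\leq Cr$, and we apply Proposition \ref{flux} again.
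\end{proof}

\subsection{Quasiflats}

An \emph{$L$-quasiflat} is an $(L,L)$-quasi-isometric embedding $Q\colon\Z^2\to A$, or its image. Send each edge of the square grid to a path of length at most $C(L)$. Since $\mathcal Y$ is contractible and $2$-dimensional, every loop bounds a unique finite $2$-chain. Summing these fillings over all unit squares gives a locally finite $2$-cycle $b_Q$. Let $c_\rho$ be the image of the boundary of $[-\rho,\rho]^2$. On any finite set of cells, the filling of $c_\rho$ agrees with $b_Q$ for large $\rho$.

\begin{lemma}\label{support}
(1) The support of $b_Q$ is at Hausdorff distance at most $C(L)$ from $Q$.
\\(2) Suppose that $Q$ maps squares $B_n$, with centres $p_n$ and unbounded increasing radii, into a fixed neighbourhood of a quasiflat $Q'$. Then for large $n$, the cycle $b_Q$ is a multiple of $b_{Q'}$ on a ball of any prescribed radius around $Q(p_n)$.
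\end{lemma}

\begin{proof}
(1) One inclusion is clear. Extend a coarse inverse of $Q$, one coordinate at a time, to a Lipschitz map $\psi\colon\mathcal Y\to\mathbf R^2$. For $p\in\Z^2$ and large $\rho$, the loop $\psi(c_\rho)$ winds once around $p$. So some cell in the filling of $c_\rho$ has image containing $p$. That cell is within $C(L)$ of $Q(p)$.

(2) There are uniform quasi-isometric embeddings $\theta\colon B_n\to\Z^2$ with $Q'\theta$ at bounded distance from $Q$. The induced chain maps are homotopic through bounded chains. As there are no $3$-cells, $Q_*[B_n]$ and $Q'_*\theta_*[B_n]$ agree away from a bounded neighbourhood of $Q(\partial B_n)$. The planar chain $\theta_*[B_n]$ has no boundary on a large ball around $\theta(p_n)$, so it has constant coefficient there.
\end{proof}

For a locally finite $2$-chain $b$, let $b_v$ be its part in the block $v$. Map $\mathcal Y$ to $D$ by sending each cell of $v$ to the cone from $v$ over its boundary, and let $\bar b$ be the image chain. Up to sign, the coefficient of $\bar b$ on the triangle $(g,g\langle s\rangle,v)$ is the jump of $\partial b_v$ at $g$ along the line $g\langle s\rangle$.

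\begin{lemma}\label{extend}
Let $b$ be the filling of a loop $c$, and suppose that $b_v\neq0$. For every $o\in D$, there is a point $p$ on the image of $c$ in $D$ with $v\in[o,p]$.
\end{lemma}

\begin{proof}
The finite chain $\partial b_v$ is non-zero, so it jumps somewhere. Thus $\bar b$ is non-zero on a triangle at $v$. Fillings in $D$ are also unique, so $c$ is not null-homotopic in $D\setminus\{v\}$. In particular, its geodesic contraction to $o$ meets $v$.
\end{proof}

\begin{prop}\label{bounded}
Every $L$-quasiflat has diameter at most $C(L)$ in $X$.
\end{prop}

\begin{proof}
By Lemma \ref{support}, it is enough to bound $d_X(v,v')$ for blocks $v,v'$ that contain cells of $b_Q$. Let $\gamma$ be a geodesic of $X$ from $v$ to $v'$. For large $\rho$, Lemma \ref{extend} gives points $p,p'$ on $c_\rho$ with $v\in[v',p]$ and $v'\in[v,p']$. By Proposition \ref{hyp}, the closest point projection to $\gamma$ sends $p$ near $v$ and $p'$ near $v'$.

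Let $C_1$ be a large universal constant, and suppose that $|\gamma|\geq(n+1)C_1$. Projection is coarsely Lipschitz. So $c_\rho$ contains $n$ subpaths without common edges, each having endpoints that project at least $C_1/2$ apart. One of them, from $x$ to $y$, has length at most $C(L)\rho/n$.

Choose $x',y'\in A$ near the projections of $x,y$, from a finite set that does not depend on $\rho$. By hyperbolicity, $[x,x']$ and $[y,y']$ are more than $C_0$ apart in $X$. Proposition \ref{sep} gives
\[\rho/L-O(1)\leq d_A(x,x')\leq C(L)\rho/n+O(1).\]
Letting $\rho$ tend to infinity bounds $n$ in terms of $L$.
\end{proof}

For a standard tree $T=T_r$, let $P(T)=\{g\in A:g^{-1}rg\in S\}$. This is the set of chambers with a wall in $T$. It is a finite union of cosets of the centraliser $C_A(r)$.

\begin{lemma}\label{wide}
There is a universal $L_0$ such that:
\\(1) any two elements of a block, or of a set $P(T)$, lie on an $L_0$-quasiflat;
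\\(2) every admissible flat $\Phi$ is at Hausdorff distance at most $C$ in $D$ from an $L_0$-quasiflat $Q_\Phi$. It is translated in the direction $y_0$ by an element $z_\Phi\in A$, which commutes with the labels of the lines parallel to $y_0$.
\end{lemma}

\begin{proof}
(1) Blocks are undistorted and quasi-isometric to $\Z\times F$, with $F$ non-trivial and free. The statement follows for them.

Let $T=T_r$, and let $F\leq C_A(r)$ be the kernel of the homomorphism that sends each generator to $1$. Then $C_A(r)=\langle r\rangle\times F$. The group $F$ acts cocompactly on $T$. Edge stabilisers are trivial, and vertex stabilisers are trivial or infinite cyclic by (D1). So $F$ is finitely generated, free and non-trivial. It remains to prove that $C_A(r)$ is undistorted.

Let $x,y\in P(T)$ and $d=d_A(x,y)\geq1$. The path in $T$ between the type $1$ vertices of these chambers contains at most $Cd$ vertices $v_1,\dots,v_n$ of type $2$. By (D1),
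\[y=x\Delta_1^{j_1}\cdots\Delta_n^{j_n}s^k,\]
where $\Delta_i$ and $m_i$ are the element $\Delta$ and the integer $m$ attached to $v_i$. We must show that $|k|+\sum|j_i|\leq Cd$.

Lemmas \ref{dihedral} and \ref{track}.(1) bound by $Cd$ the sum of the $|j_i|$ with $m_i\geq3$. Spell these powers letter by letter. Write each remaining power as $s_i^{j_i}t_i^{j_i}$, where the first step has label $r$. This gives a gallery with at most $Cd$ steps. The steps $t_i^{j_i}$ have distinct labels, different from $r$, because their trees meet $T$ only at $v_i$. So Proposition \ref{flux} bounds the remaining $|j_i|$ in total by $Cd$. The homomorphism to $\Z$ then bounds $|k|$.

(2) Let $\tau$ be the shortest type-preserving translation of the tiling in the direction $y_0$. It preserves all exponents, so it is realised by some $z=z_\Phi\in A$. This element preserves the lines parallel to $y_0$, and so commutes with their labels. For each tile $g$, the element $g^{-1}zg$ has length at most $C$.

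Follow a straight line perpendicular to $y_0$ that avoids all vertices, and spell out the resulting gallery as a path $(h_j)_{j\in\Z}$ in the Cayley graph. The map $Q_\Phi(i,j)=z^ih_j$ is $C$-Lipschitz. Suppose that $Q_\Phi(i,j)$ and $Q_\Phi(i',j')$ are at distance $d$. Since $\Phi$ is isometrically embedded in $D$, both $|i-i'|$ and the number of lines crossed between $h_j$ and $h_{j'}$ are at most $C(d+1)$. The evident gallery between the two points therefore has at most $C(d+1)$ steps. Its steps of exponent other than $\pm1$ cross distinct parallel lines. These have distinct labels, by convexity of standard trees. Hence its flux has norm at least $|j-j'|-C(d+1)$, and Proposition \ref{flux} gives $|j-j'|\leq C(d+1)$.
\end{proof}

Two chambers that meet lie in a common block. So the definition of $X$ gives the following \emph{chain property}. Any $g,h\in A$ are joined by a sequence of at most $C(d_X(g,h)+1)$ elements, in which consecutive terms lie in a common block, a common $P(T)$, or a common $Q_\Phi$.

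Let $\mathcal Z$ consist of the conjugates of the generators, the conjugates of the elements $\Delta^2$, and the elements $z_\Phi$. Each of them lies in a subgroup $\Z^2$ and has bounded orbits in $X$. Fix $s_0\in S$. The chain property and the connectedness of $\Gamma$ give:
\begin{itemize}
\item[$(*)$] $gs_0g^{-1}$ and $hs_0h^{-1}$ are joined by a sequence of at most $C(d_X(g,h)+1)$ elements of $\mathcal Z$, in which consecutive terms commute.
\end{itemize}

\subsection{Proofs of Theorems A and B.(2)}

\begin{proof}[Proof of Proposition D.(1)]
An $L$-quasi-isometry sends $L_0$-quasiflats to $C(L)$-quasiflats. By the chain property, Lemma \ref{wide} and Proposition \ref{bounded}, it is $C(L)$-coarsely Lipschitz for $d_X$. The same holds for a quasi-inverse.

By \cite[Theorem A]{Vas}, the irreducible group $A$ acts acylindrically on a hyperbolic space $Y$ with unbounded orbits. Subgroups $\Z^2$ have bounded orbits in $Y$ \cite[Theorem 1.1]{Osi}. By Lemma \ref{centre} and $(*)$, the map $g\mapsto c(gs_0g^{-1})\in Y$ is coarsely Lipschitz for $d_X$. It is at bounded distance from an orbit map, so $X$ is unbounded.
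\end{proof}

\begin{proof}[Proof of Theorem A]
Let $q\colon G\to A$ be a quasi-isometry, with quasi-inverse $\bar q$. If $\Gamma$ is disconnected, $G$ has infinitely many ends. It then splits over a finite subgroup and is acylindrically hyperbolic. So let $\Gamma$ be connected.

The maps $a\mapsto q(g\bar q(a))$, for $g\in G$, are uniform quasi-isometries of $A$. By Proposition D.(1), $q\colon G\to X$ satisfies \eqref{lip}. By Lemma \ref{straight}, $q$ is a quasi-isometry from a Cayley graph $X_G$ of $G$ to $X$. Thus $X_G$ is hyperbolic and unbounded, and $G$ contains a loxodromic element.

We check (F). Let $u,u'\in G$ be far apart in $X_G$ compared with $\varepsilon$, and let $g$ move both by at most $\varepsilon$. By Proposition \ref{hyp}, the geodesics $[q(u),q(gu)]$ and $[q(u'),q(gu')]$ of $D$ are more than $C_0$ apart in $X$. Proposition \ref{sep} gives
\[d_A(q(u),q(gu))\leq C\bigl(d_A(q(u),q(u'))+d_A(q(gu),q(gu'))\bigr).\]
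The right side is bounded independently of $g$, so there are finitely many such $g$. Since $A$ contains $\Z^2$, the group $G$ is not virtually cyclic. Theorem \ref{wpd} concludes.
\end{proof}

Taking $G=A$ shows that the action of $A$ on $X$ has (F). For Theorem B we may assume that $\Gamma$ is connected, since the infinitely-ended case is \cite[Theorem 1.1]{GH}.

\begin{lemma}\label{reduce}
Suppose that a map $o\colon\Aut(G)\to X$ satisfies \eqref{lip}, and that $o(\iota_g)$ is at uniformly bounded distance from $q(g)$. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{lemma}

\begin{proof}
Lemma \ref{straight} gives a Cayley graph of $\Aut(G)$ quasi-isometric to $X$. The map $g\mapsto\iota_g$ is a $G$-equivariant quasi-isometry from $X_G$ to this graph. Apply Proposition \ref{aut}.
\end{proof}

\begin{proof}[Proof of Theorem B.(2)]
Let $B$ be a characteristic subgroup of finite index in $G$, identified with a subgroup of finite index in $A$. Take $q$ to extend this identification. Choose $N\geq1$ with $a^N\in B$ for all $a\in A$.

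Each $\varphi\in\Aut(G)$ restricts to a quasi-isometry of $B$. By Proposition D.(1), $\varphi(a^N)$ has bounded orbits in $X$ for every $a\in\mathcal Z$. Using Lemma \ref{centre}, define
\[f_\varphi\colon A\to X,\qquad f_\varphi(g)=c\bigl(\varphi(gs_0^Ng^{-1})\bigr),\qquad o(\varphi)=f_\varphi(1).\]
By $(*)$, the maps $f_\varphi$ are $C$-coarsely Lipschitz for $d_X$, with $C$ independent of $\varphi$. Moreover $d_X(f_\varphi(bg),\varphi(b)f_\varphi(g))\leq C$ for $b\in B$.

Let $\psi\in\Aut(G)$, put $a=\psi(s_0^N)$, and choose $g\in A$ near $o(\psi)=c(a)$. The $\langle a\rangle$-orbit of $g$ has diameter at most $C$. Hence so does the $\langle\varphi(a)\rangle$-orbit of $f_\varphi(g)$. So $f_\varphi(g)$ is within $C$ of $c(\varphi(a))=o(\varphi\psi)$, and \eqref{lip} follows.

Finally, $o(\iota_{bh})$ is within $C$ of $b\,o(\iota_h)$ for $b\in B$ and $h\in G$. Letting $h$ run through coset representatives verifies the second hypothesis of Lemma \ref{reduce}.
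\end{proof}

\section{Artin groups of hyperbolic type}

We now assume that $A$ has hyperbolic type. Every cycle of $\Gamma$ is then longer than $2\pi$, and there are no admissible flats.

A \emph{wide set} $W$ is a block $gA_{st}$ or a set $P(T_r)$. Its \emph{twist} $z$ is $g\Delta^2g^{-1}$ or $r$ respectively. Each power of $z$ preserves $W$ and moves its points a bounded distance in $A$.

A \emph{rigid flat} is a set $g\langle s\rangle\langle\Delta\rangle$. We parametrise it by $(i,j)\mapsto gs^i\Delta^j$ if $m\geq3$, and by $(i,j)\mapsto gs^it^j$ if $m=2$. It is a quasiflat. The cells of the block with these sources form a plane, and their sum is its cycle. The cells with sources $gs^i\Delta^j$, for fixed $j$, form a \emph{band} between two lines with the same label.

Two subsets of $A$ \emph{meet at infinity} if some bounded neighbourhoods of them have unbounded intersection. Wide sets are finite unions of cosets of their stabilisers. So if two wide sets meet at infinity, some infinite subgroup stabilises both. By (F) they are then within distance $C$ in $X$.

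\smallskip\noindent\textbf{Strategy:} We show that a quasiflat which contains large pieces of a quadrant of a rigid flat contains the whole quadrant. This property is preserved by quasi-isometries. Combined with twisting, it locates the image of a rigid flat in $X$ up to a universal error.

\subsection{The structure of quasiflats}

\begin{lemma}\label{finite}
If $b$ is the cycle of an $L$-quasiflat, then $\bar b$ is a finite chain.
\end{lemma}

\begin{proof}
Fix a finite set of chambers and let $\rho$ be large. Cut $c_\rho$ into $N$ arcs of length at most $C(L)\rho/N$. By Lemma \ref{between}, we can choose $N$, depending only on $L$ and $\Gamma$, so that the geodesics from the first vertex of an arc to its other points avoid these open chambers.

On these chambers, $\bar b$ then agrees with the filling of the geodesic $N$-gon with the same vertices. The sides of this polygon avoid the open chambers. So each of them on which $\bar b\neq0$ is the image of a neighbourhood of an interior type $0$ vertex in a diagram for the polygon. That vertex is singular, since all cycles of $\Gamma$ are longer than $2\pi$. By \eqref{GB} there are at most $CN$ such chambers.
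\end{proof}

\begin{lemma}\label{structure}
Let $b$ be the cycle of a quasiflat $P$.
\\(1) The sources of the cells of $b$ lie in a finite union of wide sets.
\\(2) $P$ meets some rigid flat at infinity.
\\(3) Let $\kappa(i,j)$ be the coefficient of $b$ on the cell with coordinates $(i,j)$ in a rigid flat, the cells being oriented coherently. For some $n_0$, the function $\kappa$ is constant on each of the four regions $\{\pm i>n_0,\ \pm j>n_0\}$.
\end{lemma}

\begin{proof}
Say that a block $v$ \emph{uses} a line if $\partial b_v$ is non-zero on it. By Lemma \ref{finite}, the chains $\partial b_v$ have finitely many jumps in total. Let $V_0$ be the finite set of blocks where they occur.

Let $\mathcal T$ be the set of trees $T_r$ such that some $\partial b_v$ is non-zero on half of a line labelled $r$. This set is finite. Indeed, $k$ such trees give $k$ rays $r_i^{\pm n}g_i$ within $C(L)$ of $P$. Their $n$-th points are within $n+O(1)$ of the identity. By Proposition \ref{flux} they are at least $n/C-O(1)$ apart. In a quasiflat this bounds $k$.

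A \emph{half-plane} will mean an infinite sequence of distinct bands, or of distinct columns, contained in the support of $b$, with consecutive terms sharing an edge. For large $\rho$, a half-plane has at least $\rho^2/C$ cells in the ball of radius $\rho$. The support of $b$ has quadratic growth. So any family of half-planes without common cells is finite.

We make two observations about a block $v$.
\begin{itemize}
\item[(a)] If $\partial b_v$ vanishes on the four edges at $g$, then the cells with source $g$ and with source $g\Delta^{-1}$ have the same coefficient. This is because their corners form a two-edge cut in the link of $g$ in the block.
\item[(b)] Let $m\geq3$, and consider a branch of $\Theta$ that meets the axis of no line used by $v$. If the column leading into this branch contains a cell of $b$, then the branch contains a half-plane. Indeed, $\partial b_v$ vanishes on the seams of the branch, so we can continue from column to column indefinitely. By (a), the new columns lie entirely in the support.
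\end{itemize}

Call a block \emph{exceptional} if it belongs to $V_0$, lies on two trees of $\mathcal T$, or contains a half-plane. There are finitely many such blocks. Let $v$ be another block. If it lies on no tree of $\mathcal T$, then $\partial b_v=0$ and hence $b_v=0$. If it lies on $T\in\mathcal T$, then $\partial b_v$ is a combination of whole lines with the label of $T$. By (b), $b_v$ is then a combination of the bands between such lines. For $m=2$ both assertions are clear, since the block is a plane. This proves (1).

If $\mathcal T\neq\emptyset$, then (2) is clear. Otherwise some $b_v$ is infinite and has finite boundary. By (a), its support then contains all but finitely many cells with sources in some coset $g\langle\Delta\rangle$, or in half of such a coset. This proves (2).

Next we show that each block $v$ uses finitely many lines. Otherwise it uses infinitely many lines with the label of one tree $T\in\mathcal T$. All but finitely many of them lead into branches of $T\setminus\{v\}$ without exceptional blocks. Take such a line. As $\partial b=0$, another block also uses it, and so has an adjacent band in the support. Cross bands of that block until reaching another line that it uses, if there is one. Then pass to the next block, and continue. This produces a half-plane in each of infinitely many branches, which is impossible.

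We can now prove (3). For $m=2$ it follows at once. Let $m\geq3$, and let $|i|$ and $|j|$ be large. No line through the vertex $(i,j)$ is used by $v$, so $\kappa(i,j)=\kappa(i,j-1)$ by (a). Now consider the edge from $(i,j)$ to $(i+1,j)$. Its seam lies on the axis of the rigid flat. The branches of $\Theta$ that leave the axis there meet no used axis and contain no half-plane. By (b), the only cells of $b_v$ containing this edge are the two in the rigid flat. Hence $\kappa(i,j)=\kappa(i+1,j-1)$. These two identities give (3).
\end{proof}

\subsection{Proof of Theorem B.(1)}

\begin{lemma}\label{locate}
Let $f$ be any quasi-isometry of $A$ and $Q$ a rigid flat. The wide sets that meet $f(Q)$ at infinity are within a universal distance of each other in $X$.
\end{lemma}

\begin{proof}
By Lemmas \ref{support} and \ref{structure}, $P=f(Q)$ lies in a bounded neighbourhood of finitely many wide sets $W_1,\dots,W_n$. The four closed quadrants of $Q$ cover it, and adjacent ones share a ray. The image of such a ray meets some $W_i$ at infinity. So it suffices to prove the statement for the image of one quadrant $\Sigma$.

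Whenever a quadrant is covered by finitely many sets, a bounded neighbourhood of one of them contains arbitrarily large squares. So there are $W=W_i$ and arbitrarily large squares in $\Sigma$ whose images lie in a fixed neighbourhood of $W$. Let $z$ be the twist of $W$, and let $k\in\Z$. As $z^{-k}$ moves $W$ a bounded distance, these images also lie in a bounded neighbourhood of $z^kP$.

Let $\bar f$ be a quasi-inverse of $f$. The squares lie in a bounded neighbourhood of the quasiflat $Q'=\bar f(z^kP)$. By Lemma \ref{support}.(2), the cycle $b_{Q'}$ is non-zero on the central cells of the large squares. By Lemma \ref{structure}.(3), it is non-zero on a whole subquadrant of $\Sigma$. Hence $f(\Sigma)$ lies in a bounded neighbourhood of $z^kP$, for every $k$.

Now let a wide set $W'$ meet $f(\Sigma)$ at infinity. For each $k$, it meets some $z^kW_l$ at infinity, so $d_X(z^{-k}W',W_l)\leq C$. The same index $l$ occurs for infinitely many $k$. Thus infinitely many powers of $z$ move $W'$ by at most $C$ in $X$, while preserving $W$. By (F), $d_X(W,W')\leq C$.
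\end{proof}

\begin{proof}[Proof of Proposition D.(2)]
For a rigid flat $Q$, let $f_*(Q)\in A$ be a point of a wide set that meets $f(Q)$ at infinity. By Lemma \ref{locate}, up to a universal error in $X$, it depends only on $Q$ and on the bounded distance class of $f$. If two rigid flats meet at infinity, their images under $f_*$ are within distance $C$.

Rigid flats in the same wide set meet at infinity, along the orbits of its twist. The chain property and the connectedness of $\Gamma$ therefore give
\begin{equation}\label{star}
d_X(f_*(Q),f_*(Q'))\leq C(d_X(g,g')+1)\qquad\text{for }g\in Q,\ g'\in Q'.
\end{equation}
Fix a rigid flat $Q_1$ through $1$ and put $f_*(g)=f_*(gQ_1)$. By \eqref{star}, $f_*$ is $C$-coarsely Lipschitz for $d_X$. Suppose that $f$ is an $L$-quasi-isometry. By Lemma \ref{structure}.(1), some wide set contains the sources of infinitely many cells in the cycle of $f(gQ_1)$. So Lemma \ref{support} and Proposition \ref{bounded} give
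\begin{equation}\label{close}
d_X(f_*(g),f(g))\leq C(L).
\end{equation}

Let $f'$ be a second quasi-isometry. By Lemma \ref{structure}.(2), $f'(gQ_1)$ meets some rigid flat $Q'$ at infinity. Then $Q'$ is within $C$ of $f'_*(g)$ in $X$. Also $ff'(gQ_1)$ and $f(Q')$ meet at infinity, so $(ff')_*(g)$ is within $C$ of $f_*(Q')$. With \eqref{star}, this gives
\begin{equation}\label{comp}
d_X\bigl((ff')_*(g),f_*(f'_*(g))\bigr)\leq C.
\end{equation}
Taking $f'$ to be a quasi-inverse of $f$, in both orders, shows that $f_*$ is a quasi-isometry with universal constants.
\end{proof}

\begin{proof}[Proof of Theorem B.(1)]
Each $\varphi\in\Aut(G)$ is a quasi-isometry of $G$. Put $o(\varphi)=(q\varphi\bar q)_*(1)$. By \eqref{comp}, $o(\varphi\psi)$ is within $C$ of $(q\varphi\bar q)_*(o(\psi))$. The maps $(q\varphi\bar q)_*$ are $C$-coarsely Lipschitz, so $o$ satisfies \eqref{lip}.

The automorphism $\iota_g$ is at bounded distance from left multiplication by $g$. The maps $a\mapsto q(g\bar q(a))$ are uniform quasi-isometries. So \eqref{close} shows that $o(\iota_g)$ is at uniformly bounded distance from $q(g)$. Lemma \ref{reduce} completes the proof.
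\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BF} M. Bestvina and K. Fujiwara, Bounded cohomology of subgroups of mapping class groups, Geom. Topol. 6 (2002).
\bibitem{BKS} M. Bestvina, B. Kleiner and M. Sageev, Quasiflats in CAT(0) 2-complexes, Algebr. Geom. Topol. 16 (2016).
\bibitem{Bow} B. Bowditch, Uniform hyperbolicity of the curve graphs, Pacific J. Math. 269 (2014).
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{Cal} M. Calvez, Euclidean Artin--Tits groups are acylindrically hyperbolic, Groups Geom. Dyn. 16 (2022).
\bibitem{CCMT} P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera, Amenable hyperbolic groups, J. Eur. Math. Soc. 17 (2015).
\bibitem{CD} R. Charney and M. Davis, The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups, J. Amer. Math. Soc. 8 (1995).
\bibitem{CMM} R. Charney, A. Martin and R. Morris-Wright, Acylindrical hyperbolicity for Artin groups with a visual splitting, arXiv:2404.11393.
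\bibitem{CP} R. Charney and L. Paris, Convexity of parabolic subgroups in Artin groups, Bull. Lond. Math. Soc. 46 (2014).
\bibitem{Cri} J. Crisp, Automorphisms and abstract commensurators of 2-dimensional Artin groups, Geom. Topol. 9 (2005).
\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc. 245 (2017).
\bibitem{Gen} A. Genevois, Negative curvature in automorphism groups of one-ended hyperbolic groups, arXiv:1810.10240.
\bibitem{Gen2} A. Genevois, Automorphisms of graph products of groups and acylindrical hyperbolicity, arXiv:1807.00622.
\bibitem{GH} A. Genevois and C. Horbez, Acylindrical hyperbolicity of automorphism groups of infinitely-ended groups, J. Topol. 14 (2021).
\bibitem{GHPS} A. Goldsborough, M. Hagen, H. Petyt and A. Sisto, Induced quasi-isometries of hyperbolic spaces, Markov chains, and acylindrical hyperbolicity, with an appendix by J. Russell, arXiv:2309.07013.
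\bibitem{HMS} M. Hagen, A. Martin and A. Sisto, Extra-large type Artin groups are hierarchically hyperbolic, arXiv:2109.04387.
\bibitem{HO} J. Huang and D. Osajda, Quasi-Euclidean tilings over 2-dimensional Artin groups and their applications, arXiv:1711.00122.
\bibitem{JMS} O. Jones, G. Mangioni and G. Sartori, JSJ splittings for all Artin groups, arXiv:2506.17157.
\bibitem{KO} M. Kato and S. Oguni, Acylindrical hyperbolicity and the centers of Artin groups that are not free of infinity, arXiv:2406.09432.
\bibitem{MP1} A. Martin and P. Przytycki, Abelian subgroups of two-dimensional Artin groups, arXiv:2007.08288.
\bibitem{MP2} A. Martin and P. Przytycki, Acylindrical actions for two-dimensional Artin groups of hyperbolic type, arXiv:1906.03154.
\bibitem{Mas} J. Mastrocola, Negative curvature in locally reducible Artin groups, arXiv:2405.00173.
\bibitem{MO} A. Minasyan and D. Osin, Correction to: Acylindrical hyperbolicity of groups acting on trees, Math. Ann. 373 (2019).
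\bibitem{Osi} D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{SV} I. Soroko and N. Vaskou, Acylindrical hyperbolicity of automorphism groups and property $R_\infty$ for generalized Higman groups, arXiv:2604.27526.
\bibitem{Vas} N. Vaskou, Acylindrical hyperbolicity for Artin groups of dimension 2, arXiv:2007.16169.
\end{thebibliography}

\end{document}
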